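\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tma}{Theorem}
\newtheorem{lma}[tma]{Lemma}
\newtheorem{prop}[tma]{Proposition}
\newtheorem*{pick}{Pick's Theorem}

\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[Interpolation by selfmappings through the Pick matrix]{Interpolation by analytic selfmappings of the disc through the Pick matrix.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menal Ferrer, Monreal Gal\'an and Nicolau described the interpolating
sequences for analytic selfmappings of the disc by a separation
condition and a density condition. We give a short proof of their
theorem which uses nothing deeper than Pick's Theorem.
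\end{abstract}

\maketitle

\section{Introduction.}

\noindent Let $\B$ denote the set of analytic functions $f$ in the unit
disc $\D$ with $|f|\le1$. There are two classical results on the values
that such functions take at a sequence of points. The theorem of
Nevanlinna and Pick decides, through the positivity of a matrix, whether
a given list of values is attained. Carleson's theorem \cite{Carleson}
describes geometrically the sequences at which all sufficiently small
values are attained.

\medskip

\noindent Let $\beta$ be the hyperbolic distance, with length element
$|dz|/(1-|z|^2)$, and let $A_h$ be the corresponding area. By Schwarz's
Lemma, analytic selfmappings of $\D$ do not increase $\beta$. Following
P.~Menal Ferrer, N.~Monreal Gal\'an and A.~Nicolau \cite{MMN}, we call a
sequence $Z=\{z_n\}$ of distinct points of $\D$ \emph{interpolating for
$\B$} if there is $\eps>0$ with the following property: whenever
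$\{w_n\}\subset\D$ satisfies
\begin{equation}\label{compat}
\beta(w_n,w_m)\le\eps\,\beta(z_n,z_m)\quad\text{for all }n,m,
\end{equation}
some $f\in\B$ has $f(z_n)=w_n$ for all $n$. A sequence is
\emph{$\delta$-separated} if its points are at mutual hyperbolic distance
at least $\delta$, and \emph{separated} if this holds for some
$\delta>0$. Our purpose is to give a simple proof of the main result of
\cite{MMN}.

\begin{tma}\label{main}
Let $Z$ be a sequence of distinct points of $\D$. Then $Z$ is
interpolating for $\B$ if and only if it satisfies both of the following
conditions.
\begin{itemize}
\item[$(a)$] $Z$ is the union of two separated sequences.
\item[$(b)$] For some $M>0$ and $0<\alpha<1$, every hyperbolic disc
$\Delta$ with $A_h(\Delta)\ge M$ contains at most $A_h(\Delta)^\alpha$
points of $Z$.
\end{itemize}
\end{tma}

\noindent The open hyperbolic disc $\Delta(z,R)$ of center $z$ and radius
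$R$ has area $\pi\sinh^2R$. Hence, after changing the constants $M>0$ and
$0<\alpha<1$, condition $(b)$ is equivalent to
\begin{equation}\label{density}
\#\big(Z\cap\Delta(z,R)\big)\le Me^{2\alpha R}
\quad\text{for all $z$ and all }R>0.
\end{equation}
In particular the normalizations of $\beta$ and $A_h$ play no role in
the theorem.

\medskip

\noindent Conditions $(a)$ and $(b)$ were found by B.~B\o e and
A.~Nicolau \cite{BN}, who showed that they describe the interpolating
sequences for the Bloch space; see also \cite{Seip}. D.~Blasi and
A.~Nicolau \cite{BlN} solved a related problem for positive harmonic
functions. The proof of the sufficiency in \cite{MMN} builds a
non-analytic solution from a covering lemma of \cite{BN}, Lipschitz
extensions on a tree and averages taken by hyperbolic centers of mass.
It then corrects this solution by means of $\mathrm{BMO}$ estimates,
P.~Jones' formula for the $\bar\partial$-equation and Carleson's theorem.
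The extension to higher order differences by N.~Monreal Gal\'an and
M.~Papadimitrakis \cite{MP} takes that construction as its starting
point. We know of no other proof of Theorem \ref{main}.

\medskip

\noindent None of these tools is used here. The main observation is that
Pick's condition can be checked directly. For a separated sequence, the
normalized Pick matrix differs from the Gram matrix of the normalized
Szeg\H o kernels by a matrix whose entries are at most a constant times
$\eps e^{-\gamma\beta(z_n,z_m)}$, where $\alpha<\gamma<1$. By
\eqref{density} and Schur's test, this difference has norm $O(\eps)$,
while the Gram matrix is bounded below. Pairs of close points are then
handled by a convex combination of solutions with values in a half
plane. The necessity of $(b)$ comes from the mean value property of
harmonic functions.

\medskip

\noindent Several ideas are borrowed. The lower bound for the Gram matrix
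goes back to H.~S.~Shapiro and A.~L.~Shields \cite{SS}, and its use
together with Pick's Theorem is standard for bounded data
\cite[Chapter 9]{AM}. From \cite{MMN} we keep the three point test for
$(a)$, the idea of testing $(b)$ with opposite values on two halves of a
disc, and the idea of reaching the second separated sequence by adding a
multiple of a Blaschke product. Test values which are exponentials of a
distance appear in \cite{BlN}.

\medskip

\noindent It is convenient to replace $\D$, both as domain and as target,
by the right half plane $\Hp=\{\Rea z>0\}$. There the hyperbolic length
element is $|dz|/(2\Rea z)$, and
$$\rho(z,w):=\tanh\beta(z,w)=\left|\frac{z-w}{z+\bar w}\right|.$$
A function of $\B$ which takes a value in $\D$ maps $\D$ into $\D$, so
the problem is to find an analytic $F:\Hp\to\Hp$ with $F(z_n)=w_n$. We
use the following form of Pick's result (\cite{Pick}, or
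\cite[Chapter I]{Garnett}), obtained from the usual one by the Cayley
transform.

\begin{pick}
Let $z_1,\dots,z_N\in\Hp$ be distinct and let $w_1,\dots,w_N\in\Hp$.
There is an analytic $F:\Hp\to\Hp$ with $F(z_n)=w_n$ for all $n$ if and
only if the matrix $\big((w_n+\bar w_m)/(z_n+\bar z_m)\big)$ is positive
semidefinite.
\end{pick}

\noindent Section \ref{nec} proves the necessity, Section \ref{gram}
contains two matrix estimates, and Section \ref{suf} proves the
sufficiency. We write $c,C$ for positive constants which may change from
line to line. In Section \ref{nec} they depend only on $\eps$. Afterwards
they depend only on the constants $M,\alpha$ in \eqref{density} and on
the separation constant $\delta$.

\section{Necessity.}\label{nec}

\noindent Let $Z\subset\Hp$ be interpolating with constant $\eps$, which
we may take at most $1$. For real $p,q$ we have
$\beta(e^{2p},e^{2q})=|p-q|$, and the hyperbolic distance to a set is a
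$1$-Lipschitz function. So for every nonempty $E\subset\Hp$ there is an
analytic $F_E:\Hp\to\Hp$ with
$$F_E(z_n)=\exp\big(2\eps\dist(z_n,E)\big)\quad\text{for all }n.$$

\subsection{Separation condition}

Take three points of $Z$, labelled $z_1,z_2,z_3$ so that
$\beta(z_1,z_2)\le\beta(z_1,z_3)$, and let $E=\{z_2,z_3\}$. The function
$f=(F_E-1)/(F_E+1)$ is bounded by $1$ and vanishes at $z_2$ and $z_3$.
The concavity of $\tanh$ on $[0,\infty)$ and Schwarz's Lemma give
$$\eps\rho(z_1,z_2)\le\tanh\big(\eps\beta(z_1,z_2)\big)=f(z_1)
\le\rho(z_1,z_2)\rho(z_1,z_3).$$
Thus $\beta(z_1,z_3)\ge\rho(z_1,z_3)\ge\eps$. In other words, each point
of $Z$ has at most one other point of $Z$ at distance less than $\eps$.
Removing one point from each such pair splits $Z$ into two
$\eps$-separated sequences, and $(a)$ holds.

\subsection{Density condition}

By what we have just proved, no point lies in three of the discs
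$\Delta(z_n,\eps/2)$. Let $U$ be a positive harmonic function. Its mean
over a hyperbolic disc with respect to $A_h$ is its value at the
hyperbolic center. Therefore
\begin{equation}\label{mean}
\sum_{z_n\in\Delta(z,R)}U(z_n)\le C\int_{\Delta(z,R+1)}U\,dA_h
\le Ce^{2R}\,U(z).
\end{equation}
Taking $U=1$, we see that a disc of radius $R$ contains at most $Ce^{2R}$
points of $Z$. We have to improve the exponent, and we may assume
$R\ge1$.

\medskip

\noindent Let $\Delta=\Delta(z,R)$ contain $N\ge1$ points of $Z$, and let
$y$ be a median of their imaginary parts. Then each of the sets
$$E=\{\zeta\in\Hp:\Ima\zeta\le y\},\qquad E'=\{\zeta\in\Hp:\Ima\zeta\ge y\}$$
contains at least $N/2$ of these points. The horizontal half line
$L=E\cap E'$ is a geodesic, and $\dist(\cdot,E)=\dist(\cdot,L)$ on $E'$.

A point of $\Delta$ within distance $R/2$ of $L$ is within $R/2$ of
$L\cap\Delta(z,3R/2)$, which is a geodesic segment of length at most $3R$.
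Such points are covered by at most $4R$ discs of radius $R/2+1$, so at
most $C_1Re^R$ of them belong to $Z$, where $C_1=C_1(\eps)$.

Suppose that $N>4C_1Re^R$. Then $F_E\ge e^{\eps R}$ at $N/4$ or more
points of $Z\cap\Delta$, while $F_E=1$ at $N/2$ or more of them. Applying
\eqref{mean} to $\Rea F_E$ and to $\Rea(1/F_E)$ we get
$$\frac N4\,e^{\eps R}\le Ce^{2R}\Rea F_E(z),\qquad
\frac N2\le Ce^{2R}\Rea\frac1{F_E(z)}.$$
Since $\Rea w\cdot\Rea(1/w)\le1$, the product of these inequalities gives
$N\le Ce^{(2-\eps/2)R}$. The same bound is clear if $N\le4C_1Re^R$,
because $\eps\le1$. This is \eqref{density} with $\alpha=1-\eps/4$.

\section{The Gram Matrix.}\label{gram}

\noindent In this section $\{z_1,\dots,z_N\}\subset\Hp$ is a finite set
satisfying \eqref{density}, and $x_n=\Rea z_n$. Fix $s$ and $\gamma$,
depending only on $\alpha$, with $\alpha<s<\gamma<1$. The normalized
Szeg\H o kernel
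$$k(z,w)=\frac{2\sqrt{\Rea z\,\Rea w}}{z+\bar w}$$
satisfies
$$|k(z,w)|=\sqrt{1-\rho(z,w)^2}=\frac1{\cosh\beta(z,w)}\le2e^{-\beta(z,w)}.$$
Grouping the points $z_m$ according to the integer part of
$\beta(z,z_m)$, we obtain from \eqref{density} that
\begin{equation}\label{sum}
\sum_m|k(z,z_m)|^{2s}\le C\sum_{j\ge0}e^{2(\alpha-s)j}\le C,
\qquad z\in\Hp.
\end{equation}
Matrix norms below are operator norms on $\ell^2$.

\begin{lma}\label{schur}
Let $K_{nm}=|k(z_n,z_m)|^\gamma$. Every matrix $A$ with
$|A_{nm}|\le K_{nm}$ for all $n,m$ satisfies $\|A\|\le C$.
\end{lma}

\begin{proof}
Fix $n$ and $r>0$. If $|z_n+\bar z_m|\le2r$, then
$|k(z_n+r,z_m)|^2\ge4rx_m/(3r)^2$. So \eqref{sum} at the point $z=z_n+r$
gives
$$\sum_{m:\ |z_n+\bar z_m|\le2r}x_m^s\le Cr^s.$$
Every $m$ satisfies $2^jx_n<|z_n+\bar z_m|\le2^{j+1}x_n$ for some integer
$j\ge0$. Hence
$$\sum_m\frac{x_m^s}{|z_n+\bar z_m|^\gamma}
\le C\sum_{j\ge0}(2^jx_n)^{s-\gamma}\le Cx_n^{s-\gamma}.$$
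With $p_n=x_n^{s-\gamma/2}$ this reads $\sum_mK_{nm}p_m\le Cp_n$. As $K$
is symmetric, we conclude by Schur's test: for unit vectors $\xi,\xi'$,
$$\sum_{n,m}K_{nm}|\xi_n||\xi'_m|\le\frac12\sum_{n,m}K_{nm}
\Big(|\xi_n|^2\frac{p_m}{p_n}+|\xi'_m|^2\frac{p_n}{p_m}\Big)\le C.
\qedhere$$
\end{proof}

\noindent Let $G$ be the matrix with entries $G_{nm}=k(z_n,z_m)$. It is
positive semidefinite, being the Gram matrix of the functions
$t\mapsto\sqrt{2x_n}\,e^{-z_nt}$ in $L^2(0,\infty)$. Since
$|G_{nm}|\le K_{nm}$, we have $\|G\|\le C$. The next lemma is classical,
and we include its proof.

\begin{lma}\label{lower}
Assume also that $\{z_1,\dots,z_N\}$ is $\delta$-separated.
\begin{itemize}
\item[(i)] If $z\in\Hp$ and $z_n$ is a point of the set nearest to $z$,
then $\prod_{m\ne n}\rho(z,z_m)\ge c$.
\item[(ii)] $G\ge cI$.
\end{itemize}
\end{lma}

\begin{proof}
For $m\ne n$ we have $\beta(z,z_m)\ge\delta/2$, and so
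$$-\log\rho(z,z_m)\le C\big(1-\rho(z,z_m)^2\big)\le C|k(z,z_m)|^{2s}.$$
Thus (i) follows from \eqref{sum}.

For (ii) we use Cauchy's formula for $G^{-1}$. Let
$b_m=\prod_{j\ne m}(z_m-z_j)/(z_m+\bar z_j)$, so that $|b_m|\ge c$ by (i).
For each $l$ we have the partial fraction expansion
$$\frac1{z-z_l}\prod_{j\ne l}\frac{z+\bar z_j}{z-z_j}
=\sum_m\frac{2x_m}{b_m(z_m+\bar z_l)(z-z_m)}.$$
At $z=-\bar z_n$ the left side is $0$ if $n\ne l$, and is
$-\bar b_l/(2x_l)$ if $n=l$. Multiplying by $-2\sqrt{x_nx_l}$ we find
$\overline D=G^TD^{-1}G$, where $D=\operatorname{diag}(b_m)$. Hence $G$
is invertible and
$\|G^{-1}\|=\|\overline D{}^{-1}G^TD^{-1}\|\le C$.
\end{proof}

\section{Sufficiency.}\label{suf}

\noindent Let $Z$ satisfy \eqref{density} and be the union of two
$\delta$-separated sequences, with $\delta\le1$. These hypotheses pass to
subsets of $Z$. Since $\B$ is a normal family, it is enough to treat
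finite $Z$, provided that the constant $\eps$ we find depends only on
$\delta$, $M$ and $\alpha$. We write $w_n=u_n+iv_n$ for the prescribed
values in $\Hp$.

\subsection{Separated sequences}

\begin{prop}\label{sep}
There is $\eps_0=\eps_0(\delta,M,\alpha)\in(0,1)$ such that every finite
$\delta$-separated set satisfying \eqref{density} is interpolating with
constant $\eps_0$.
\end{prop}

\begin{proof}
Let $\kappa=1-\gamma$ and assume \eqref{compat} with $\eps\le\kappa$. By
Pick's Theorem it suffices to show that the Hermitian matrix
$$P_{nm}=\frac{k(z_n,z_m)}{k(w_n,w_m)}
=\sqrt{\frac{x_n}{u_n}}\;\frac{w_n+\bar w_m}{z_n+\bar z_m}\;
\sqrt{\frac{x_m}{u_m}}$$
is positive semidefinite. The number $q=1/k(w_n,w_m)$ has real part
$(u_n+u_m)/(2\sqrt{u_nu_m})\ge1$. Consequently
$$|q-1|^2\le|q|^2-1=\sinh^2\beta(w_n,w_m).$$
Put $r=\beta(z_n,z_m)$. The function $\sinh$ is convex on $[0,\infty)$,
and $\sinh\kappa r\le e^{\kappa r}/2\le(\cosh r)^\kappa$. Thus
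$$|P_{nm}-G_{nm}|=\frac{|q-1|}{\cosh r}\le\frac{\sinh\eps r}{\cosh r}
\le\frac\eps\kappa\,\frac{\sinh\kappa r}{\cosh r}
\le\frac\eps\kappa\,K_{nm}.$$
Lemma \ref{schur} gives $\|P-G\|\le C\eps$, and Lemma \ref{lower} then
gives $P\ge(c-C\eps)I$. This is positive for small $\eps$.
\end{proof}

\noindent Let $\eta=\frac14\tanh(\eps_0\delta/2)$. If $|g_n|\le\eta$, the
points $4g_n\in\D$ are at mutual hyperbolic distance at most
$\eps_0\delta$. So Proposition \ref{sep}, with target $\D$, has the
following consequence for the same sets:
\begin{equation}\label{small}
\text{if $|g_n|\le\eta$ for all $n$, some analytic $g$ with
$|g|<\tfrac14$ has $g(z_n)=g_n$.}
\end{equation}

\subsection{Pairs of close points}

We need two elementary inequalities for $w,w'\in\Hp$:
\begin{align}
|\log w'-\log w|&\le2\beta(w,w'),\label{log}\\
|w'-w|&\le2e^2\beta(w,w')\Rea w\qquad\text{if }\beta(w,w')\le1.\label{lin}
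\end{align}
Both follow by integrating along the geodesic from $w$ to $w'$. For the
first use $|\zeta|\ge\Rea\zeta$. For the second note that
$\Rea\zeta\le e^2\Rea w$ on this geodesic.

\medskip

\noindent Write $Z$ as a disjoint union $Z_1\cup Z_2$ of
$\delta$-separated sets. Move to $Z_1$ all the points of $Z_2$ at distance
greater than $1$ from $Z_1$. Both sets remain $\delta$-separated, and now
every point of $Z_2$ is within distance $1$ of $Z_1$. Let $0<t\le1/2$, to
be chosen below, and assume \eqref{compat} with $\eps=t\eps_0$. The
constants $c,C$ will not depend on $t$.

\medskip

\noindent The maps $u+iv\mapsto u+iv/t$ and $u+iv\mapsto u^{1/t}$ of $\Hp$
into itself multiply hyperbolic lengths by at most $1/t$. So Proposition
\ref{sep} provides analytic functions $F_1,F_2:\Hp\to\Hp$ with
$$F_1(z_n)=u_n+iv_n/t,\qquad F_2(z_n)=u_n^{1/t},\qquad z_n\in Z_1.$$
Let $h=F_2^{\,t}$, with the principal branch, and set
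$$F_0=tF_1+(1-t)h,\qquad B(z)=\prod_{z_n\in Z_1}\frac{z-z_n}{z+\bar z_n}.$$
Then $h(z_n)=u_n$ and $F_0(z_n)=w_n$ on $Z_1$. For any analytic $g$ with
$|g|<1/4$, the function
$$F=F_0+hBg=tF_1+h\,(1-t+Bg)$$
also takes the values $w_n$ on $Z_1$. It maps $\Hp$ into $\Hp$, because
$|\arg h|<\pi/4$ and $|\arg(1-t+Bg)|<\pi/6$. It takes the values $w_m$ on
$Z_2$ exactly when
$$g(z_m)=g_m:=\frac{w_m-F_0(z_m)}{h(z_m)B(z_m)},\qquad z_m\in Z_2.$$

\noindent It remains to see that the numbers $g_m$ are small. Fix
$z_m\in Z_2$, let $z_n$ be a nearest point of $Z_1$, and put
$r=\beta(z_m,z_n)\le1$. Schwarz's Lemma gives
$\beta(F_j(z_m),F_j(z_n))\le r$ for $j=1,2$. By \eqref{log} we get
$|\log h(z_m)-\log u_n|\le2tr\le1$, whence
$$|h(z_m)-u_n|\le Ctru_n,\qquad|h(z_m)|\ge u_n/e.$$
By \eqref{lin} and \eqref{compat},
$$t\,|F_1(z_m)-F_1(z_n)|\le Ctru_n,\qquad|w_m-w_n|\le Ctru_n.$$
Since $F_0(z_n)=w_n$, these estimates add up to
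$|w_m-F_0(z_m)|\le Ctru_n$. Lemma \ref{lower}(i), applied to $Z_1$, gives
$|B(z_m)|\ge c\tanh r\ge cr$. Therefore $|g_m|\le Ct$.

Now choose $t=t(\delta,M,\alpha)$ so that $Ct\le\eta$. Then
\eqref{small}, applied to $Z_2$, provides the function $g$, and $F$ solves
the interpolation problem on all of $Z$. The constant $\eps=t\eps_0$
depends only on $\delta$, $M$ and $\alpha$, so Theorem \ref{main} is
proved.\qed

\subsection{Remark.}
The argument also yields the sufficiency of $(a)$ and $(b)$ for
interpolation in the Bloch space, which was proved in \cite{BN} and
derived by D.~Pascuas \cite{Pascuas} from a theorem of C.~Sundberg.
Indeed, given real numbers $a_n$ with $|a_n-a_m|\le\beta(z_n,z_m)$, take
an analytic $F$ with positive real part and $F(z_n)=e^{2\eps a_n}$. Then
$(2\eps)^{-1}\log F$ takes the values $a_n$, and it is a Bloch function
by \eqref{log} and Schwarz's Lemma. For complex data, treat the real and
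imaginary parts separately.

\end{document}
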